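# Three channels suffice: exact rates and rate equivalence in functional deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky and Sapatinas studied when a discrete functional deconvolution model has the same minimax rate as its continuous idealization. We give necessary and sufficient conditions that also cover their "irregular" case. For the boxcar kernel they needed order $n^{1/3}$ channels and asked whether fewer suffice. We prove that three fixed channels suffice on every Besov ball, adaptively and with no logarithmic loss, and that two do not. We also find the rates for one and two channels. On Sobolev balls, the asymptotic efficiency of $M$ generic channels equals the escape probability of simple random walk on $\mathbb Z^M$.

## 1. Setting and results

### 1.1 The models

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $U$ be a compact interval of positive length. We give $U$ normalized Lebesgue measure, which only rescales $n$. Let $g(u,\cdot)$ be a known real kernel whose Fourier coefficients $g_m(u)$ are bounded and measurable in $u$. The continuous and discrete models of [1] are
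$$y(u,t)=f*g(u,t)+n^{-1/2}z(u,t),\qquad y_{li}=f*g(u_l,i/N)+\varepsilon_{li}.$$
Here $z$ is white noise, the $\varepsilon_{li}$ are independent $N(0,1)$, $l\le M$, $i\le N$ and $n=MN$. A design $(u_1,\dots,u_M)$ is *fixed* if it does not depend on $n$.

As in [1, §2], we use the Fourier form of the models. Let $f_m$, $m\in\mathbb Z$, be the coefficients of $f$ in the real trigonometric basis $(\varphi_m)$. By sufficiency we observe
$$X_m=\sqrt{\tau(m)}\,f_m+n^{-1/2}z_m,\tag{1}$$
with independent standard normal $z_m$, where $\tau$ is
$$\tau^c(m)=\int_U|g_m(u)|^2du\qquad\text{or}\qquad\tau^d(m)=\frac1M\sum_{l=1}^M|g_m(u_l)|^2 .$$
For the discrete model, (1) neglects aliasing. Section 8 removes this idealization for the boxcar kernel when $M=O(n^{1/3})$.

Let $\Delta_j$ be smooth Littlewood–Paley operators with $\sum_j\Delta_j=I$. Their multipliers $\phi_j$ are even, take values in $[0,1]$, and are supported in $|m|<2$ for $j=0$ and in $2^{j-1}<|m|<2^{j+1}$ for $j\ge1$. A *ball* means
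$$B^s_{p,q}(A)=\{f:\|(2^{js}\|\Delta_jf\|_p)_j\|_{\ell^q}\le A\},$$
where $1\le p,q\le\infty$ and
$$\delta=(1/p-1/2)_+,\qquad s^*=s-\delta>0 .$$
This norm is equivalent to the wavelet norm of [1].

Write $R_n=\inf_{\hat f}\sup_f\mathbb E\|\hat f-f\|_2^2$ for the minimax risk on the ball, and put
$$V(Q)=\sum_{|m|<Q}\frac1{\tau(m)}\in(0,\infty].$$
Superscripts $c$ and $d$ indicate the model. The classical rate for degree of ill-posedness $\nu>0$ is
$$\rho_\nu(n)=\begin{cases}n^{-2s/(2s+2\nu+1)},&s>(2\nu+1)\delta,\\ (\log n/n)^{s^*/(s^*+\nu)}(\log n)^{(1-p/q)_+},&s=(2\nu+1)\delta,\\ (\log n/n)^{s^*/(s^*+\nu)},&s<(2\nu+1)\delta.\end{cases}$$

The *boxcar kernel* is the periodization of $\frac12\gamma(u)\mathbf 1(|t|<u)$, where $U\subset(0,\infty)$ and $\gamma$ lies between two positive constants. Thus $g_m(u)=\gamma(u)\sin(2\pi mu)/(2\pi m)$ for $m\neq0$. Put $\alpha=(2u_1,\dots,2u_M)$, and let $\langle x\rangle$ be the sup-norm distance from $x$ to the integer lattice. Then $\tau(0)\asymp1$, and for $m\ne0$ and fixed $M$,
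$$\tau^c(m)\asymp m^{-2},\qquad \tau^d(m)\asymp m^{-2}\langle m\alpha\rangle^2.\tag{2}$$

Say that $\alpha$ has *type $w$* if $\langle m\alpha\rangle\ge c\,m^{-1/w}$ for some $c>0$ and all $m\ge1$. By Borel–Cantelli, almost every $\alpha$ has every type $w<M$. Vectors of type $M$ are called *badly approximable* (BA). An example is $(2^{l/(M+1)})_{l\le M}$ [15, Ch. II]. Rational translations preserve the type, so BA designs exist in every $U$.

### 1.2 Previous results

Pensky and Sapatinas [1, Theorems 1–7] assume pointwise bounds of regular form on $\tau(m)$ or $g_m(u)$. Their upper and lower bounds can differ by a power of $\log n$ when $p<2$. Johnstone and Paul [10] attain $\rho_\nu$ exactly and adaptively when the noise covariance at each level has bounded condition number. The recent paper [9] also assumes regular decay. These hypotheses fail for every fixed boxcar design.

For the boxcar kernel, the best results I know are the following.

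- **One channel.** For BA widths the Sobolev rate is $n^{-s/(s+2)}$ (Johnstone and Raimondo [4]). On Besov balls, wavelet thresholding gives $\rho_{3/2}$ up to logarithms [5, 6].
- **Fixed $M\ge2$.** De Canditiis and Pensky [3] give upper bounds corresponding to $\nu=1+1/(2M)$; see also [7]. These are polynomially slower than $\rho_1$ for every $M$.
- **Growing $M$.** With $M\gtrsim n^{1/3}$ one obtains $\nu=1$ [1, Theorem 8]; see [8] for dependent noise. With slowly growing $M$, one obtains $\rho_1$ up to an unbounded factor $n^{o(1)}$ [2].

Section 8 of [1] asks whether $M=o(n^{1/3})$ channels can attain the continuous rate, and what the best rates are when they cannot.

### 1.3 New results

**Theorem 1 (general kernels).**

(a) Let $2\le p<\infty$ and $Q_n=\min\{Q\in\mathbb N:Q^{2s}V(Q)\ge n\}$. Then $R_n\asymp Q_n^{-2s}$, uniformly in $\tau$ and $n$. Hence, for every kernel and every sequence of designs, $R_n^d\asymp R_n^c$ if and only if $Q_n^d\asymp Q_n^c$.

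(b) Let $\nu>0$ and $\lambda\in\mathbb R$, and suppose $V(Q)\lesssim Q^{2\nu+1}(\log Q)^\lambda$ for $Q\ge2$. Then $R_n\lesssim\rho_\nu(n/\log^\lambda n)$ on every ball. If also $1/\tau(m)\lesssim(1+|m|)^{2\nu+1-\eta}$ for some $\eta>0$, an estimator independent of $(s,p,q,A)$ attains this bound.

(c) Suppose $\tau^c(m)\asymp(1+|m|)^{-2\nu}$. For a fixed design, the following are equivalent:

1. $R_n^d\lesssim R_n^c$ on one ball with $2\le p<\infty$;
2. $R_n^d\lesssim R_n^c$ on every ball;
3. $V^d(Q)=O(Q^{2\nu+1})$.

If $\tau^d\lesssim\tau^c$, one may replace $\lesssim$ by $\asymp$ in 1 and 2.

(d) Let $\tau^c$ be as in (c) and let the $u_l$ be independent and uniform on $U$. Suppose that, for some $\chi>0$,
$$\mathbb P\{|g_m(u_1)|^2\le t\,\tau^c(m)\}\le Ct^\chi\quad\text{for all } m \text{ and } t>0.$$
Then $\mathbb E R_n^d\lesssim R_n^c$ on every ball, uniformly in $M>1/\chi$.

For $p=q=2$, part (a) follows from classical ellipsoid theory [11].

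**Theorem 2 (boxcar rates).**

(a) If $M\ge3$ and $\alpha$ has some type $w>2$, then
$$R_n^d\asymp R_n^c\asymp\rho_1(n)\quad\text{on every ball.}$$
This covers almost every fixed design and every BA design. The conclusion also holds for any sequence $M_n\ge3$, if each width of one such triple is used in at least $\lfloor M_n/3\rfloor$ channels.

(b) If $M=2$ and $\alpha$ is BA, then
$$R_n^d\asymp\begin{cases}(\log n/n)^{2s/(2s+3)},&s>3\delta,\ p<\infty,\\ \rho_1(n),&s\le3\delta.\end{cases}$$

(c) If $M=1$ and $\alpha$ is BA, then
$$R_n^d\asymp\begin{cases}n^{-s/(s+2)},&s>2\delta,\\ (\log n/n)^{s^*/(s^*+1)}(\log n)^{\left(1-\frac{4p}{(p+2)q}\right)_+},&s=2\delta,\\ (\log n/n)^{s^*/(s^*+1)},&s<2\delta.\end{cases}$$

(d) For every fixed design with $M\le2$, the corresponding lower bound in (b) or (c) holds along an infinite sequence of $n$.

The estimators in (a) and (b) do not depend on the ball.

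So three is the least number of fixed channels that matches the continuous model on all balls.

Part (c) shows that the usual degree of ill-posedness $3/2$ for one channel does not extend to $s<4\delta$. There the minimax risk is polynomially smaller than $\rho_{3/2}$. For example, for $p=1$ and $s=3/2$ it is $n^{-3/7}$, while $\rho_{3/2}=(\log n/n)^{2/5}$.

One case is not settled exactly. For $M=2$ and $p=\infty$, I prove only $n^{-2s/(2s+3)}\lesssim R_n^d\lesssim(\log n/n)^{2s/(2s+3)}$.

**Theorem 3 (exact efficiency).** Take the boxcar kernel with $\gamma\equiv1$, and compute minimax risks on the ellipsoid $\{\sum_m(1+|m|)^{2s}f_m^2\le A^2\}$. Let $\pi_M$ be the probability that simple random walk on $\mathbb Z^M$ never returns to its starting point. For every $M\ge1$ and almost every fixed design,
$$R_n^c/R_n^d\longrightarrow\pi_M^{\,2s/(2s+3)}.$$

Thus, for $M\geq3$, $n$ observations in $M$ channels are worth $\pi_Mn$ observations in the continuous model. Here $\pi_1=\pi_2=0$ and $\pi_3\approx0.659$.

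The lattice appears because differentiating channel $l$ gives a multiple of $f(t+u_l)-f(t-u_l)$. Along an orbit $x+k\cdot\alpha$, $k\in\mathbb Z^M$, we therefore observe a noisy discrete gradient.

**Remark.** The word "fixed" in Theorem 2(d) cannot be dropped. Take a rational $k/l$ interior to $2U$, an integer $Q\asymp n^{1/(2s+3)}$, and $\alpha=k/l+1/(2lQ)$. For $|m|<Q$ we have $\langle m\alpha\rangle\ge|m|/(2lQ)$, so $V(Q)\lesssim Q^3$. Projection on $|m|<Q$ then attains $\rho_1(n)$ for $p\ge2$, with a single channel tuned to both $n$ and $s$.

## 2. Three standard tools

**Counting.** Let $\alpha$ have type $w$. Distinct integers $m$ with $\langle m\alpha\rangle\le t$ differ by at least $(c/2t)^w$, and $0$ is one such integer. Hence
$$\#\{0<|m|<Q:\langle m\alpha\rangle\le t\}\lesssim Qt^w.\tag{3}$$
If $w>2$, summing (3) over dyadic scales gives
$$\sum_{0<|m|<Q,\ \langle m\alpha\rangle\le t}\langle m\alpha\rangle^{-2}\lesssim Qt^{w-2}.\tag{4}$$

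**Sampling.** Let $P$ be a trigonometric polynomial on $\mathbb T^d$ of degree at most $D$ in each variable, and let the points $x_i$ be $c/D$-separated. For $1\le p\le2$,
$$\sum_i|P(x_i)|^p\lesssim D^d\|P\|_p^p.\tag{5}$$
Indeed, $P=P*W$ for a de la Vallée Poussin kernel with $|W(x)|\lesssim\prod_lD(1+D\langle x_l\rangle)^{-2}$. Jensen's inequality gives $|P|^p\lesssim|P|^p*|W|$, and separation gives $\sum_i|W(x_i-x)|\lesssim D^d$.

**Wavelets.** Let $\psi_j$ be the periodized Meyer wavelet at level $j$. Its translates by $i2^{-j}$, $0\le i<2^j$, are orthonormal. Its spectrum lies in $I_j=\{2^j/3<|m|<2^{j+2}/3\}$, and $|\psi_j(x)|\lesssim2^{j/2}(1+2^j\langle x\rangle)^{-2}$. For $2^{-j}$-separated points, interpolation between $p=1$ and $p=\infty$ gives
$$\Big\|\sum_ic_i\psi_j(\cdot-x_i)\Big\|_p\lesssim2^{j(1/2-1/p)}\|c\|_{\ell^p}.\tag{6}$$

## 3. General lower bounds

**Lemma 1.** If $p<\infty$, then $R_n\gtrsim\min\{Q^{-2s},V(Q)/n\}$. For every $p$ and $m\ne0$, $R_n\gtrsim\min\{|m|^{-2s},1/(n\tau(m))\}$. The constants depend only on the ball.

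*Proof.* Choose numbers $t_m$, $|m|<Q$, with $n\tau(m)t_m^2\le1$ and
$$\sum t_m^2=t^2:=\min\{cQ^{-2s},V(Q)/n\}.$$
Let $f=\sum\pm t_m\varphi_m$ with independent uniform signs. Each sign is observed with signal-to-noise ratio at most one. So the Bayes risk is at least $c_0t^2$, for an absolute $c_0>0$.

By Khintchine's and Markov's inequalities, $\mathbb P(\|f\|_p>Kt)\le c_0/8$ for some $K=K(p)$. Outside this event the Besov norm of $f$ is $O(Q^sKt)$, so $f$ lies in the ball if $c$ is small.

Projecting an estimator onto $\{\|h\|_2\le t\}$ does not increase its loss on the support of the prior, and bounds that loss by $4t^2$. Therefore $R_n\ge c_0t^2-4t^2c_0/8$.

For the second claim use a single frequency, for which $\|f\|_\infty\le\sqrt2\,t$. ∎

**Lemma 2.** Let $\mathcal J$ be a finite set of even integers. For $j\in\mathcal J$ let $\mathcal H_j$ be a finite set of at least 16 functions with spectrum in $I_j$ and pairwise $L^2$ distances at least $\epsilon_j$. Suppose that
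$$n\sum_m\tau(m)h_m^2\le\tfrac12\log|\mathcal H_j|\quad(h\in\mathcal H_j),$$
and that the $\ell^q$ norm of $(2^{js}\max_{\mathcal H_j}\|h\|_p)_j$ is at most a sufficiently small constant. Then $R_n\gtrsim\sum_j\epsilon_j^2$.

*Proof.* Let $f$ be the sum of independent uniform elements of the $\mathcal H_j$. It lies in the ball. The bands $I_j$ are disjoint, so their estimation problems are independent and their losses add. In band $j$, every Kullback divergence from the zero signal is at most $\frac14\log|\mathcal H_j|$. By Fano's inequality the testing error is at least $1/2$, so the Bayes risk is at least $\epsilon_j^2/8$. ∎

The next bound is essentially known [1, 10].

**Lemma 3.** If $\tau(m)\lesssim|m|^{-2\nu}(\log|m|)^{-\lambda}$ for $|m|\geq2$, then $R_n\gtrsim\rho_\nu(n/\log^\lambda n)$.

*Proof.* All levels used below satisfy $j\asymp\ell:=\log n$. So it suffices to treat $\lambda=0$.

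For $1\le k\le2^{j-3}$, the sparse Varshamov–Gilbert lemma [16, Lemma 4.10] provides $k$-subsets of $\{0,\dots,2^j-1\}$ with pairwise symmetric differences $\gtrsim k$ and log-cardinality $\gtrsim k\log(2^j/k)$. For these subsets $S$ take
$$h=b\sum_{i\in S}\psi_j(\cdot-i2^{-j}),\qquad b^2=c\,4^{\nu j}\log(2^j/k)/n,$$
with $c$ small. The information condition of Lemma 2 holds, $\epsilon_j^2\asymp kb^2$, and by (6),
$$2^{js}\|h\|_p\lesssim b\,2^{j(s+1/2-1/p)}k^{1/p}.$$
Each of the following choices makes the $\ell^q$ norm $O(\sqrt c)$.

- One level with $2^j\asymp n^{1/(2s+2\nu+1)}$ and $k=2^{j-3}$. This gives $n^{-2s/(2s+2\nu+1)}$.
- For $p<2$, one level with $2^j\asymp(n/\ell)^{1/(2s^*+2\nu)}$ and $k=1$. This gives $(\ell/n)^{s^*/(s^*+\nu)}$.
- If $s=(2\nu+1)\delta$, then $s^*+\nu=2\nu/p$. Put $D=(n/\ell)^{p/2}\ell^{-p/q}$ and $k_j=\lfloor D4^{-\nu j}\rfloor$. Use the even levels with $D^{1/(2\nu+1/2)}\le2^j\le D^{1/(2\nu)}$. There are $\asymp\ell$ of them, and $1\le k_j\le2^{j/2}$. Each has $2^{js}\|h\|_p\lesssim\sqrt c\,\ell^{-1/q}$ and $\epsilon_j^2\asymp D\ell/n$. The total is $(\ell/n)^{1-p/2}\ell^{1-p/q}$, and $1-p/2=s^*/(s^*+\nu)$. ∎

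## 4. A scheme for upper bounds

We minimize a measure of complexity subject to a constraint on the residual, and bound the error by an interpolation inequality. This strategy goes back to Nemirovski; see [13]. The functionals used below are chosen to handle the strong correlations of the noise.

We may assume $p<2$. A ball with $p\ge2$ lies in the corresponding ball with $p$ slightly below 2, and the claimed upper bound is the same for both.

Assume $\tau>0$. From (1) we obtain
$$Y_j=F_j+\xi_j,\qquad F_j=\Delta_jf,\qquad\xi_j=\sum_m\sigma_mz_m\varphi_m,\qquad\sigma_m^2=\frac{\phi_j(m)^2}{n\tau(m)}.$$
The process $\xi_j$ is stationary and Gaussian, with variance $\sum\sigma_m^2$. Let $\mathcal T_j$ be the space of real trigonometric polynomials with spectrum in $2^{j-1}<|m|<2^{j+1}$.

We set $\hat F_0=Y_0$, which has risk $O(1/n)$. For $j\ge1$ we construct $\hat F_j\in\mathcal T_j$, and we put $\hat f=\sum\hat F_j$. Each frequency belongs to at most two levels, so
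$$\|\hat f-f\|_2^2\le2\sum_j\|\hat F_j-F_j\|_2^2.$$

Fix $j$ and drop it from the notation. The estimator is built from three objects:

- a norm $\mathcal N$ on $\mathcal T$;
- a monotone subadditive set function $\mathfrak m$ with $\mathfrak m(\emptyset)=0$ and $\mathfrak m(\mathbb T)=1$;
- a nondecreasing function $\omega$ with $\omega(0)=0$ and $\omega(2x)\le4\omega(x)$.

With $E$ ranging over Borel sets, define
$$\Pi(h)=\inf_E\Big\{\int_{E^c}h^2+\omega(\mathfrak m(E))\Big\},\qquad\hat F\in\arg\min\{\Pi(h):h\in\mathcal T,\ \mathcal N(Y-h)\le1\}.$$
The function $\sqrt\Pi$ is 1-Lipschitz in $L^2$ and the constraint set is compact. So a measurable minimizer exists.

**Lemma 4.** Let $\kappa\in\{1,2\}$, $\beta>\kappa$, $a\ge4$ and $v>0$. Suppose that for all $h\in\mathcal T$, all $E$ and all $t,x>0$:

- (H1) $\|h\|_2^2\lesssim\int_{E^c}h^2+\mathcal N(h)^2\omega(\mathfrak m(E))$;
- (H2) $\mathfrak m\{|h|>t\}\lesssim\|h\|_p^pt^{-p}$ and $\omega(x)\le av\,x^{\kappa(1-2/a)}$;
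- (H3) $\mathbb E[\mathcal N(\xi)^2\mathbf 1\{\mathcal N(\xi)>1\}]\lesssim2^{-(\beta+1)a}$.

Put $\theta=\kappa/(\kappa+2\delta)$. Then, with a constant depending only on $\beta$ and the constants above,
$$\mathbb E\|\hat F-F\|_2^2\lesssim\min\big\{av,\ \|F\|_p^{2\theta}(av)^{1-\theta},\ \|F\|_2^2\big\}+av\,2^{-(\beta+1)a}.\tag{7}$$

*Proof.* Put $h=\hat F-F$. If $\mathcal N(\xi)>1$, then $\mathcal N(h)\le2\mathcal N(\xi)$. Taking $E=\mathbb T$ in (H1) gives $\|h\|_2^2\lesssim av\,\mathcal N(\xi)^2$. By (H3), this event contributes the last term of (7).

If $\mathcal N(\xi)\le1$, then $F$ is feasible, so $\Pi(\hat F)\le\Pi(F)$ and $\mathcal N(h)\le2$. Apply (H1) to the union of nearly optimal sets for $\Pi(\hat F)$ and $\Pi(F)$. Subadditivity and doubling give $\|h\|_2^2\lesssim\Pi(F)$.

The sets $\mathbb T$ and $\emptyset$ give $\Pi(F)\le\min\{av,\|F\|_2^2\}$. For $\mu>0$, the set $E=\{|F|>\|F\|_p\mu^{-1/p}\}$ satisfies
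$$\mathfrak m(E)\lesssim\mu,\qquad\int_{E^c}F^2\le\|F\|_p^2\mu^{-2\delta}.$$
Put $B=2^{\beta+1}$. For every $y\ge0$ we have $y^{1-2/a}\le B^2(y+B^{-a})$, as one sees by separating $y\ge B^{-a}$ from $y<B^{-a}$. Hence
$$\Pi(F)\lesssim\|F\|_p^2\mu^{-2\delta}+av\mu^\kappa+avB^{-a}.$$
Choose $\mu$ to equalize the first two terms. ∎

Note that (H3) holds whenever $\mathbb E\,\mathcal N(\xi)^a\le2^{-(\beta+1)a}$.

**Lemma 5.** Suppose (7) holds at all levels $j\geq1$ with $v_j\asymp2^{\beta j}/n$. Consider the two choices

- (A) $a_j=4+(j-j_0)_+$, where $2^{j_0}\asymp n^{1/(2s+\beta)}$;
- (B) $a_j=4+j$.

If $\kappa s>\beta\delta$, the maximal risk of $\hat f$ is $O(n^{-2s/(2s+\beta)})$ under (A) and $O((\log n/n)^{2s/(2s+\beta)})$ under (B).

If $\kappa s<\beta\delta$, it is $O((\log n/n)^{2s^*/(2s^*+\beta-\kappa)})$ under either choice. If $\kappa s=\beta\delta$, this last bound holds with the extra factor $(\log n)^{(1-2\theta/q)_+}$.

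Choice (A) imitates the level-dependent thresholds of Delyon and Juditsky [14].

*Proof.* The last terms of (7) sum to $O(n^{-2s/(2s+\beta)})$ under (A) and to $O(1/n)$ under (B). Put $b_j=2^{js}\|F_j\|_p$, so that $\|b\|_{\ell^q}\le A$. The middle entry of the minimum is of order
$$b_j^{2\theta}(a_j/n)^{1-\theta}2^{j\zeta},\qquad\zeta=2\theta(\beta\delta/\kappa-s).\tag{8}$$

Suppose $\zeta<0$. Under (B), define $j_0$ by $2^{j_0}\asymp(n/\log n)^{1/(2s+\beta)}$. Under either choice, use $a_jv_j$ for $j\le j_0$ and (8) for $j>j_0$. Both sums are $O(2^{-2sj_0})$.

Suppose $\zeta\ge0$, and let $2^{j_1}\asymp(n/\log n)^{1/(2s^*+\beta-\kappa)}$. Nikolskii's inequality gives $\|F_j\|_2\lesssim2^{-js^*}$. So the minima at levels $j>j_1$ sum to $O(2^{-2s^*j_1})$.

For $j\le j_1$ we have $a_j\lesssim\log n$. The identity $\kappa(1-\theta)=2\delta\theta$ shows that (8) is at most a constant times
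$$b_j^{2\theta}\,2^{-(j_1-j)\zeta}\,2^{-2s^*j_1}.$$
If $\zeta>0$, the sum is geometric. If $\zeta=0$, Hölder's inequality gives $\sum_{j\le j_1}b_j^{2\theta}\lesssim(\log n)^{(1-2\theta/q)_+}$.

Finally, $\kappa s\le\beta\delta$ implies $2s/(2s+\beta)\ge2s^*/(2s^*+\beta-\kappa)$. So the last terms of (7) are absorbed. ∎

Under (A), the parameters $(\beta,\kappa)=(2\nu+1,1)$ give $\rho_\nu$, and $(4,2)$ give the rates of Theorem 2(c). Under (B), the parameters $(3,1)$ give the rates of Theorem 2(b).

## 5. Proof of Theorem 1

**Part (a).** Lemma 1 with $Q=Q_n$ gives the lower bound. If $Q_n=1$, use the zero estimator. Otherwise estimate the coefficients with $|m|<Q_n-1$ without bias and set the others to zero. The risk is at most $V(Q_n-1)/n+C(Q_n-1)^{-2s}\lesssim Q_n^{-2s}$.

**Part (b).** Let $\beta=2\nu+1$ and $\kappa=1$, and let $\mathfrak m$ be Lebesgue measure. Take $v=C2^{\beta j}j^\lambda/n\ge\sum\sigma_m^2$. With $K$ a large constant, set
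$$\mathcal N(h)=\frac{\|h\|_a}{K\sqrt{av}},\qquad\omega(x)=av\,x^{1-2/a}.\tag{9}$$
Hölder's inequality gives (H1), and Markov's inequality gives (H2). The Gaussian moment bound $\mathbb E\|\xi\|_a^a\le(av)^{a/2}$ gives (H3). For $\lambda=0$, Lemma 5(A) finishes the proof of the first claim.

For general $\lambda$, put $\tilde n=n/\log^\lambda n$ and define (A) using $\tilde n$. Fix a small $\epsilon>0$.

- For $\epsilon\log n\le j\le\epsilon^{-1}\log n$ we have $v_j\asymp2^{\beta j}/\tilde n$, so the sums in Lemma 5 apply.
- The lower levels contribute $O(n^{-1+\beta\epsilon})$, by the first entry in (7).
- The higher levels contribute $O(1/n)$, by the third entry and the geometric decay of the last term.

For adaptation, take the supremum and infimum over integers $k\ge4$ in
$$\mathcal N(h)=\sup_k\frac{\|h\|_k}{K\sqrt{kv}},\qquad\omega(x)=\inf_k kv\,x^{1-2/k}.$$
The estimator now does not depend on the ball. Conditions (H1) and (H2) hold for every integer $a\ge4$.

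After decreasing $\eta$ and enlarging $C$, we have $\max\sigma_m^2\le v2^{-\eta j}$. Consider the linear map $z\mapsto\xi$ on $\ell^2$. Its norm is at most $\sqrt v\,2^{-\eta j/2}$ into $L^2$ and at most $\sqrt v$ into $L^\infty$. So its norm into $L^k$ is at most $\sqrt v\,2^{-\eta j/k}$.

Since $\mathbb E\|\xi\|_k\le\sqrt{kv}$ and $k4^{\eta j/k}\ge k+\eta j$, Gaussian concentration gives, for $t\ge1$,
$$\mathbb P(\mathcal N(\xi)>t)\le\sum_{k\ge4}\exp\{-\tfrac12(Kt-1)^2(k+\eta j)\}.$$
For $K=K(\beta,\eta)$ large, integration bounds the expectation in (H3) by $C2^{-(\beta+1)j}$. Thus (H3) holds for all $a\le j+4$, which includes choice (A) for every $s$.

**Part (c).** Part (b) and Lemma 3 give $R_n^c\asymp\rho_\nu(n)$. So 3 implies 2, and clearly 2 implies 1.

If 1 holds, part (a) gives $Q_n^d\gtrsim n^{1/(2s+2\nu+1)}$. Given $Q$, choose $n\asymp Q^{2s+2\nu+1}$ with $Q_n^d>Q$. Then $V^d(Q)<nQ^{-2s}\lesssim Q^{2\nu+1}$, which is 3. The last assertion follows from Lemma 3.

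**Part (d).** Let $Z_l=|g_m(u_l)|^2/\tau^c(m)$, and let $M_0$ be the least integer greater than $1/\chi$. The average of $Z_1,\dots,Z_{M_0}$ is at most $t$ with probability $O(t^{\chi M_0})$. So its reciprocal has bounded expectation.

For $M\ge M_0$, the average of all the $Z_l$ is the mean of the averages over $M_0$-subsets. By convexity of $1/x$, the same bound holds. Hence $\mathbb EV^d(Q)\lesssim Q^{2\nu+1}$.

Use (9) with $v_j=V^d(2^{j+1})/n$. The constant in (7) does not depend on the design, and the right side of (7) is concave and increasing in $v$. Jensen's inequality and Lemma 5 complete the proof. ∎

## 6. Proof of Theorem 2

Every boxcar design has $\tau^d(m)\lesssim m^{-2}$, uniformly in the design. By Lemma 3,
$$R_n^d\gtrsim\rho_1(n).\tag{10}$$

### 6.1 Three or more channels

By (2) and (4), $V^d(Q)\lesssim Q^3$. Also $1/\tau^d(m)\lesssim(1+|m|)^{2+2/w}$, and $2+2/w<3$. Theorem 1(b) and (10) prove part (a) for fixed $M$. For the repeated design, $\tau^d$ is at least $3/5$ of the value for the triple, so the same proof applies.

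### 6.2 An inequality along orbits

Let $M\in\{1,2\}$, fix $j\ge1$, and put $L=2^{\lfloor j/M\rfloor}$. Below, $r$ ranges over $1,2,4,\dots,L$, and $\Lambda_r=\{0,\dots,r-1\}^M$.

For $r<L$, let $O_rh(x)$ be the standard deviation of $h(x+k\cdot\alpha)$ when $k$ is uniform on $\Lambda_r$. For $r=L$, let it be the root mean square. Each $O_rh(x)$ is a seminorm in $h$, and $\|O_Lh\|_2=\|h\|_2$. Put
$$\mathfrak d(E)=\sup_xL^{-M}\#\{k\in\Lambda_L:x+k\cdot\alpha\in E\}\ \ge|E|.$$

**Lemma 6.** For $a\ge4$ and an absolute constant $C$,
$$\|h\|_2^2\le4\int_{E^c}h^2+C|E|^{1-2/a}\Big(\sum_{r:\ (r/L)^M\le8\mathfrak d(E)}\|O_rh\|_a^a\Big)^{2/a}.$$

*Proof.* We use a Calderón–Zygmund stopping argument on each orbit and then average, as in Calderón's transference principle.

Fix $x$. Put $H(k)=h(x+k\cdot\alpha)$ and $S=\{k\in\Lambda_L:x+k\cdot\alpha\in E\}$. For a dyadic cube $B=k_B+\Lambda_r\subset\Lambda_L$, write $O_B=O_rh(x+k_B\cdot\alpha)$. Call $B$ *heavy* if $|B\cap S|>|B|/8$. The maximal heavy cubes are disjoint, cover $S$, and have total volume at most $8|S|$.

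Let $B\ne\Lambda_L$ be maximal heavy. Its parent is not heavy, so $|B\setminus S|\ge|B|/2$. If $\bar H$ is the mean of $H$ on $B$, then
$$\tfrac12|B|\bar H^2\le\sum_{B\setminus S}\bar H^2\le2\sum_{B\setminus S}H^2+2|B|O_B^2.$$
Since $\sum_BH^2=|B|\bar H^2+|B|O_B^2$, it follows that
$$\sum_BH^2\le4\sum_{B\setminus S}H^2+5|B|O_B^2.$$
This also holds for $B=\Lambda_L$, by the definition of $O_L$.

Sum over the maximal heavy cubes, add the remaining points, and apply Hölder's inequality:
$$\sum_{\Lambda_L}H^2\le4\sum_{\Lambda_L\setminus S}H^2+5(8|S|)^{1-2/a}\Big(\sum_B|B|O_B^a\Big)^{2/a}.$$
We may extend the last sum to all dyadic cubes with $|B|\le8L^M\mathfrak d(E)$.

Now divide by $L^M$, integrate in $x$, and use Hölder's inequality again. We have $\int L^{-M}|S|\,dx=|E|$, and the cubes of side $r$ contribute exactly $\|O_rh\|_a^a$. ∎

### 6.3 Upper bounds for one and two channels

Let $\alpha$ be BA. For the frequencies of level $j$,
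$$\sigma_m^2\lesssim\frac{4^j}{n\langle m\alpha\rangle^2},\qquad\langle m\alpha\rangle\gtrsim\frac1L.$$
Writing a variance as half the mean squared difference of two independent copies gives, for $r<L$,
$$\mathbb E\,O_r\xi(0)^2\lesssim\sum_m\sigma_m^2\min\{1,r^2\langle m\alpha\rangle^2\}.$$
This also holds for $r=L$, because then the minimum is $\gtrsim1$. By (3) with $w=M$,
$$\mathbb E\,O_r\xi(0)^2\lesssim\frac{8^j}n\sum_{t=1,2,4,\dots,r}t^{2-M}.\tag{11}$$

**One channel.** Take $(\beta,\kappa)=(4,2)$, $v=16^j/n$, choice (A), and
$$\mathfrak m=\mathfrak d,\qquad\omega(x)=av\,x^{2(1-2/a)},\qquad\mathcal N(h)=\frac1{K\sqrt{av}}\Big(\sum_r(L/r)^{a/2-1}\|O_rh\|_a^a\Big)^{1/a}.$$
The sum in Lemma 6 is at most $(8\mathfrak d(E))^{a/2-1}(K\sqrt{av}\,\mathcal N(h))^a$. Together with $|E|\le\mathfrak d(E)$, this proves (H1).

The points $x+k\alpha$, $k\in\Lambda_L$, are $c/L$-separated, and $h$ has degree less than $2L$. So (5) and Markov's inequality prove (H2).

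By (11), $\mathbb E\,O_r\xi(0)^2\lesssim vr/L$. The variable $O_r\xi(0)^2$ is an average of squares of centered Gaussian variables. Minkowski's inequality and stationarity therefore give
$$\mathbb E\|O_r\xi\|_a^a\le(Cavr/L)^{a/2}.$$
Since $\sum_rr/L\le2$, we obtain $\mathbb E\,\mathcal N(\xi)^a\le2(\sqrt C/K)^a$. This is (H3) for large $K$. Lemma 5 gives the upper bounds in (c).

**Two channels.** Take $(\beta,\kappa)=(3,1)$, $v=8^j/n$, $a=j+4$, Lebesgue measure for $\mathfrak m$, and
$$\omega(x)=av\,x^{1-2/a},\qquad\mathcal N(h)=\frac1{K\sqrt{av}}\Big(\sum_r\|O_rh\|_a^a\Big)^{1/a}.$$
Lemma 6 gives (H1), and (H2) is immediate. By (11), $\mathbb E\,O_r\xi(0)^2\lesssim av$. Minkowski's inequality would now lose a factor $a$, so we use concentration.

We have
$$O_r\xi(0)=\sup_y\ r^{-2}\sum_{k\in\Lambda_r}y_k\,\xi(k\cdot\alpha),$$
where the supremum is over $y$ with $r^{-2}\sum y_k^2\le1$, and with $\sum y_k=0$ if $r<L$. Put $P(x)=r^{-2}\sum y_ke^{2\pi ik\cdot x}$. The variable indexed by $y$ has variance $\sum_m\sigma_m^2|P(m\alpha)|^2$. We use two bounds on $P$.

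First, $|P(m\alpha)|\lesssim r\langle m\alpha\rangle$. For $r<L$ this follows from $P(0)=0$ and $|\nabla P|\lesssim r$. For $r=L$ it follows from $|P|\le1$.

Second, the points $m\alpha$, $|m|<2^{j+1}$, are $c/L$-separated in $\mathbb T^2$, and $\|P\|_2^2\le r^{-2}$. So (5) gives $\sum_m|P(m\alpha)|^2\lesssim2^jr^{-2}$.

Use the first bound and (3) where $\langle m\alpha\rangle\le1/r$, and the second bound elsewhere. This gives
$$\sum_m\sigma_m^2|P(m\alpha)|^2\lesssim\frac{4^j}n\big(r^2\cdot2^jr^{-2}+r^2\cdot2^jr^{-2}\big)\lesssim v.$$
By Gaussian concentration,
$$(\mathbb E\,O_r\xi(0)^a)^{1/a}\le\mathbb E\,O_r\xi(0)+C\sqrt{av}\lesssim\sqrt{av}.$$
There are at most $a$ values of $r$, so (H3) holds for large $K$. Lemma 5(B) gives the upper bounds in (b), including $p=\infty$. The estimator does not depend on the ball.

### 6.4 Lower bounds for two channels

By (10), only the case $s>3\delta$, $p<\infty$ remains. Put $\Sigma(Q)=\sum_{0<m<Q}\langle m\alpha\rangle^{-2}$.

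Partition $\mathbb T^2$ into $t^2$ equal squares. For any $\alpha$, the pigeonhole principle gives at least $Q/t^2-1$ integers $0<m<Q$ with $\langle m\alpha\rangle\le1/t$. Multiplying by $t^2$ and summing over dyadic $t\le\sqrt{Q/2}$ gives
$$\Sigma(Q)\gtrsim Q\log Q.\tag{12}$$

If $\alpha$ is BA, (3) and $\langle m\alpha\rangle\gtrsim Q^{-1/2}$ also give $\Sigma(Q)\lesssim Q\log Q$. For a small fixed $\epsilon$ and large $Q$, the terms with $m\ge\epsilon Q$ therefore make up at least half of $\Sigma(Q)$. Hence $V(Q)\gtrsim Q^3\log Q$ for all large $Q$. Lemma 1 with $Q\asymp(n/\log n)^{1/(2s+3)}$ proves (b).

Now let $\alpha$ be arbitrary and fixed. If some $\tau(m)$ vanishes, the risk does not tend to zero, by Lemma 1. Otherwise (12) forces $\Sigma(2^{j+1})-\Sigma(2^j)\gtrsim j2^j$ for infinitely many $j$. So $V(Q)\gtrsim Q^3\log Q$ for infinitely many $Q$. Taking $n\asymp Q^{2s+3}\log Q$ in Lemma 1 proves (d) for $M=2$.

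### 6.5 Lower bounds for one channel

**The case $s>2\delta$.** The argument is that of [4]. Dirichlet's theorem gives $1\le m\le Q$ with $\langle m\alpha\rangle\le1/Q$. If $\alpha$ is BA, then $m\asymp Q$, so $1/\tau(m)\gtrsim Q^4$. Lemma 1 with $Q\asymp n^{1/(2s+4)}$ gives $n^{-s/(s+2)}$. For arbitrary $\alpha$, use the infinitely many $m$ with $\langle m\alpha\rangle\le1/m$, and take $n\asymp m^{2s+4}$.

**The case $s<2\delta$.** This follows from (10).

**The case $s=2\delta$.** Here $s^*=\delta$, $\theta=1/(1+\delta)$ and $2\theta=4p/(p+2)$. If $q\le2\theta$, use (10). So assume $q>2\theta$.

If $\alpha$ does not have type $1/2$, then $\langle m\alpha\rangle<m^{-2}$ infinitely often. Lemma 1 then gives $n^{-s/(s+3)}$ along a sequence, which exceeds the claimed rate. We may therefore assume $\langle m\alpha\rangle\gtrsim m^{-2}$. This includes every BA number.

Put $\ell=\log n$ and $D=((n/\ell)^{1/2}\ell^{-1/q})^\theta$. Use the even levels with $D^{10/11}\le2^j\le D$. There are $\asymp\ell$ of them. At level $j$ put $k=\lfloor D2^{-j}\rfloor\in[1,2^{j/10}]$. Let $\mathcal H_j$ consist of the functions
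$$h^{(t)}=b\sum_{|i|<k}\Big(1-\frac{|i|}k\Big)\psi_j(\cdot-i\alpha-t2^{-j/2}),\qquad b^2=\frac{c\,4^jk\ell}n,$$
for integers $0\le t<2^{j/4}$.

The points $i\alpha$, $|i|\le k$, are separated by $\gtrsim2^{-j/5}$, and the shifts $t2^{-j/2}$ are less than $2^{-j/4}$. So, for large $n$, all the points $i\alpha+t2^{-j/2}$ are $2^{-j/2}$-separated. The corresponding $o(2^j)$ translates of $\psi_j$ have mutual inner products $O(2^{-j})$. Their Gram matrix is therefore $I+o(1)$ in operator norm. Consequently
$$\epsilon_j^2\asymp b^2k\asymp D^2\ell/n,\qquad\|h^{(t)}(\cdot+\alpha)-h^{(t)}\|_2^2\lesssim b^2/k.$$

Since $\tau(m)\lesssim m^{-2}|e^{2\pi im\alpha}-1|^2$, each $h\in\mathcal H_j$ satisfies
$$n\sum_m\tau(m)h_m^2\lesssim n4^{-j}b^2/k=c\ell,$$
while $\log|\mathcal H_j|\asymp\ell$. By (6),
$$2^{js}\|h\|_p\lesssim\sqrt{c\ell/n}\,(2^jk)^{1+\delta}\le\sqrt c\,\ell^{-1/q}.$$
For small $c$, Lemma 2 gives
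$$R_n^d\gtrsim\ell\cdot D^2\ell/n=(\ell/n)^{1-\theta}\ell^{1-2\theta/q}.$$
As $1-\theta=s^*/(s^*+1)$, this completes (c) and (d). ∎

## 7. Proof of Theorem 3

Put $G(x)=(1-M^{-1}\sum_l\cos2\pi x_l)^{-1}$. Pólya's formula for the expected number of visits to the origin reads $\int_{\mathbb T^M}G=1/\pi_M$. For $m\ne0$,
$$1/\tau^d(m)=8\pi^2m^2G(m\alpha),$$
and $1/\tau^c(m)\sim8\pi^2m^2$ as $|m|\to\infty$.

For almost every $\alpha$, the sequence $m\alpha$ is equidistributed in $\mathbb T^M$. Apply this to the continuous function $\min(G,T)$ and let $T\to\infty$. If $M\le2$, this shows that $Q^{-1}\sum_{0<m<Q}G(m\alpha)\to\infty$. If $M\ge3$, we may assume that $\alpha$ has a type $w>2$. Since $G(x)\lesssim\langle x\rangle^{-2}$, inequality (4) bounds the truncation error by $O(T^{1-w/2})$, uniformly in $Q$. So the average tends to $1/\pi_M$.

In both cases, partial summation gives
$$V^d(Q)/V^c(Q)\to1/\pi_M,\qquad V^c(Q)\sim\tfrac{16}3\pi^2Q^3.\tag{13}$$

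If $M\le2$, (13) gives $Q_n^d=o(Q_n^c)$. The ellipsoid lies between two $B^s_{2,2}$ balls, so Theorem 1(a) gives $R_n^c/R_n^d\to0$.

For $M\ge3$ we use Pinsker's theorem [12] in the following form. Let $c_m=(1+|m|)^s$, and suppose that
$$\frac{\max_{c_m\le\mu}\tau(m)^{-1}}{\sum_{c_m\le\mu/2}\tau(m)^{-1}}\to0\quad(\mu\to\infty).$$
Then
$$R_n\sim\frac1n\sum_m\frac{(1-c_m/\mu)_+}{\tau(m)},\qquad\text{where }\mu\text{ solves}\quad\frac1n\sum_m\frac{c_m(\mu-c_m)_+}{\tau(m)}=A^2.$$

Put $Q=\mu^{1/s}$. The hypothesis holds in both models, since the ratio is $O(Q^{2/w-1})$. If $V(x)\sim\Gamma x^3$, partial summation turns the two formulas into
$$R_n\sim\frac{3\Gamma Q^3}n\int_0^1x^2(1-x^s)\,dx,\qquad A^2\sim\frac{3\Gamma Q^{2s+3}}n\int_0^1x^{2+s}(1-x^s)\,dx.$$
Hence $R_n\sim C(s,A)(\Gamma/n)^{2s/(2s+3)}$. Now apply (13). ∎

## 8. Aliasing

**Proposition.** If $M=O(n^{1/3})$, Theorems 2 and 3 hold for the sampled observations $y_{li}$.

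*Proof.* We use the interpolation argument from asymptotic equivalence theory [17].

Let $I_N$ be trigonometric interpolation on the grid $i/N$. For even $N$, rescale its Nyquist term so that it is an isometry from the normalized Euclidean norm into $L^2$. Write $H_l=f*g(u_l,\cdot)$. Observing channel $l$ on the grid is equivalent to observing $I_NH_l$ in white noise of level $N^{-1/2}$. Model (1) is equivalent to observing each $H_l$ in that noise.

We have $\|\Delta_jH_l\|_2\lesssim2^{-j(1+s^*)}$. The operator $I_N$ fixes polynomials of degree less than $N/2$. For $P$ of degree $D$, Cauchy–Schwarz applied to the aliased coefficients gives $\|I_NP\|_2\lesssim(1+D/N)^{1/2}\|P\|_2$. Therefore
$$\|I_NH_l-H_l\|_2\lesssim\sum_{2^{j+2}\ge N}(2^j/N)^{1/2}2^{-j(1+s^*)}\lesssim N^{-1-s^*}.$$
Uniformly on the ball, the total variation distance between the two white-noise observations is thus
$$O(\sqrt n\,N^{-1-s^*})=O(n^{-1/6-2s^*/3}).$$

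Project estimators onto the $L^2$ ball of radius $\log n$. For large $n$ this does not increase the loss, and it bounds the loss by $4\log^2n$. Risks in the two models then differ by $O(n^{-1/6-2s^*/3}\log^2n)$.

This difference is negligible. By (10), all the minimax risks are $\gtrsim n^{-s^*/(s^*+1)}$, and $\frac16+\frac{2x}3>\frac x{x+1}$ for every $x>0$. ∎

## References

1. M. Pensky and T. Sapatinas, On convergence rates equivalency and sampling strategies in functional deconvolution models, *Ann. Statist.* 38 (2010), 1793–1844.
2. M. Pensky and T. Sapatinas, Multichannel boxcar deconvolution with growing number of channels, *Electron. J. Stat.* 5 (2011), 53–82.
3. D. De Canditiis and M. Pensky, Simultaneous wavelet deconvolution in periodic setting, *Scand. J. Statist.* 33 (2006).
4. I. M. Johnstone and M. Raimondo, Periodic boxcar deconvolution and Diophantine approximation, *Ann. Statist.* 32 (2004), 1781–1804.
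5. I. M. Johnstone, G. Kerkyacharian, D. Picard and M. Raimondo, Wavelet deconvolution in a periodic setting, *J. R. Stat. Soc. B* 66 (2004).
6. G. Kerkyacharian, D. Picard and M. Raimondo, Adaptive boxcar deconvolution on full Lebesgue measure sets, *Statist. Sinica* 17 (2007), 317–340.
7. R. Kulik, T. Sapatinas and J. R. Wishart, Multichannel deconvolution with long range dependence: upper bounds on the $L^p$-risk, arXiv:1308.1195.
8. R. Benhaddou, R. Kulik, M. Pensky and T. Sapatinas, Multichannel deconvolution with long-range dependence: a minimax study, *J. Statist. Plann. Inference* 148 (2014), 1–19.
9. R. Benhaddou, Minimax estimation for simultaneous deconvolution model in random design using wavelets, arXiv:2611.23439.
10. I. M. Johnstone and D. Paul, Adaptation in some linear inverse problems, arXiv:1310.7149.
11. D. L. Donoho, R. C. Liu and B. MacGibbon, Minimax risk over hyperrectangles, and implications, *Ann. Statist.* 18 (1990).
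12. M. S. Pinsker, Optimal filtering of square-integrable signals in Gaussian noise, *Probl. Inf. Transm.* 16 (1980). See also I. M. Johnstone, *Gaussian Estimation: Sequence and Wavelet Models*, Ch. 5.
13. M. del Álamo, H. Li and A. Munk, Frame-constrained total variation regularization for white noise regression, arXiv:1807.02038.
14. B. Delyon and A. Juditsky, On minimax wavelet estimators, *Appl. Comput. Harmon. Anal.* 3 (1996).
15. W. M. Schmidt, *Diophantine Approximation*, Lecture Notes in Math. 785, Springer, 1980.
16. P. Massart, *Concentration Inequalities and Model Selection*, Lecture Notes in Math. 1896, Springer, 2007.
17. M. Reiß, Asymptotic equivalence for nonparametric regression with multivariate and random design, *Ann. Statist.* 36 (2008).
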